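\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remarks}
\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\bar{\theta}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of convergence in law for the maximum\\ of branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A\"{i}d\'{e}kon proved that the recentered maximum of a nonlattice branching random walk converges in law to a randomly shifted Gumbel variable. Bramson, Ding and Zeitouni gave a second proof, assuming exponential moments. We give a short, self-contained proof of their version of the theorem. The nonlinear part of the recursion for the law of the maximum is treated as a source term. A union bound shows that the sources are summable, and one Fourier inversion then gives the right tail accurately enough to identify the limit. Neither sharp ballot theorems nor second moment estimates for the extremal particles are needed. The argument also covers lattice walks.
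\end{abstract}

\section{Introduction}

A one-dimensional branching random walk (BRW) starts from a single individual at the origin. Each individual has $i\ge1$ children with probability $p_i$, and each child is displaced from its parent by an increment with law $w$. All offspring numbers and increments are independent. Put
\[
\rho=\sum_i ip_i,\qquad K=\sum_i i^2p_i,\qquad \phi(\theta)=\int \e^{\theta y}\,w(dy).
\]
The BRW is \emph{nonlattice} if $w$ is not carried by a translate of a discrete subgroup of $\R$. Let $V_n$ be the $n$th generation and $\eta_{v,n}$ the position of $v\in V_n$. Our subject is the maximum $\eta_n^*=\max_{v\in V_n}\eta_{v,n}$.

For branching Brownian motion, Bramson \cite{Br} proved that the recentered maximum converges in law, and Lalley and Sellke \cite{LS} expressed the limit through the derivative martingale. For BRW, Addario-Berry and Reed \cite{ABRmin} located $\eta_n^*$ up to a tight error, and Mallein \cite{Ma} simplified the proof of that result. Convergence in law is due to A\"{i}d\'{e}kon \cite{Ai}, who used spine decompositions and renewal theory. Bramson, Ding and Zeitouni \cite{BDZ} replaced these tools by a refined second moment method, which Chataignier and Luo \cite{CL} have recently extended to weaker assumptions and to moderate deviations. These three proofs all analyze the paths of the extremal particles, and they require exact asymptotics for a random walk that stays on one side of a barrier. Here we work with the recursion satisfied by the law of $\eta_n^*$.

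The assumptions are those of \cite{BDZ}. For $\lambda$ larger than the mean of $w$, let $I(\lambda)=\sup_{\theta>0}[\theta\lambda-\log\phi(\theta)]$. With $c_1$ defined by $I(c_1)=\log\rho$, we require that
\begin{equation}\label{eq-hyp}
\log\rho\in\{I(\cdot)\}^\circ,\qquad c_1\in\{(\log\phi)'(\cdot)\}^\circ,
\end{equation}
where $\{f(\cdot)\}^\circ$ is the interior of the range of $f$. Let $\tb>0$ attain the supremum in $I(c_1)$. We use \eqref{eq-hyp} only through its consequences that $\rho>1$, that $\phi$ is finite near $\tb$, and that
\begin{equation}\label{eq-theta}
\tb c_1-\log\phi(\tb)=\log\rho,\qquad (\log\phi)'(\tb)=c_1 .
\end{equation}
Let $\F_k$ be the $\sigma$-algebra of the first $k$ generations, and define
\[
m_n=c_1n-\frac{3}{2\tb}\log n,\qquad
Z_k=\sum_{v\in V_k}(c_1k-\eta_{v,k})\,\e^{-\tb(c_1k-\eta_{v,k})}.
\]

\begin{theorem}\label{thm-main}
For a nonlattice BRW with $K<\infty$ for which \eqref{eq-hyp} holds, the sequence $\eta_n^*-m_n$ converges in law. Almost surely, $Z_k$ has a limit $Z\in(0,\infty)$. There is a constant $\alpha^*>0$ such that, for every $z\in\R$,
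\begin{equation}\label{eq-main}
\lim_{k\to\infty}\lim_{n\to\infty}\P(\eta_n^*\le m_n+z\mid\F_k)=\exp\{-\alpha^*Z\e^{-\tb z}\}\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item This is Theorem 1.1 of \cite{BDZ}, with the same hypotheses and conclusions. We do not treat the more general setting of \cite{Ai,CL}.

\item No theorem on branching processes or on conditioned random walks is quoted. Apart from the central limit theorem, basic martingale theory and Fourier inversion, we rely on two classical inequalities, stated in Subsection \ref{sub-rw}. The only barriers that appear are constant, and the probabilities of avoiding them are needed only from above and up to powers of $\log n$.

\item The closest earlier argument is that of Nolen, Roquejoffre and Ryzhik \cite{NRR} for the Fisher--KPP equation. We take from it the idea that it suffices to know the tail far ahead of the front, where it is determined by a first moment. Their proof uses self-similar variables and sub- and supersolutions. Related methods locate the front up to a bounded shift for nonlocal and lattice equations \cite{Gr,BFRZ,Hu}. In particular, Fourier expansions of linear solutions with odd data, and balance laws for the mass and first moment, appear in \cite{Hu}. Berestycki, Brunet and Derrida \cite{BBD} treated the Fisher--KPP nonlinearity as a source in an integral transform in order to compute expansions of the front position.
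\end{enumerate}
\end{remark}

The proof runs as follows. After an exponential weighting, the tail of $\eta_n^*$ becomes a function $f_n$ with $f_n=Qf_{n-1}+q_n$, where $Q$ is the transition operator of a mean zero random walk and the source $q_n$ is at most quadratic in $f_n$. A crude bound from Section \ref{sec-prelim} shows that, up to logarithms, $q_n$ has size $n^{-3/2}$ and sits near the origin. Since $f_n$ is negligible on the negative half-line, we may replace $f_n(x)$ by $f_n(x)-f_n(-x)$. This gains a factor $t$ in the Fourier integral, which is enough to sum the contributions of all the sources. The computation is carried out in Section \ref{sec-tail}.

The resulting estimate, Proposition \ref{prop-tail}, is accurate only beyond a power of $\log n$ ahead of $m_n$. In Section \ref{sec-proof} we therefore condition on generation $\lfloor n^{1/4}\rfloor$. By that time, the individuals for which the estimate is inaccurate carry a negligible weight, and Theorem \ref{thm-main} follows. Section \ref{sec-lattice}, which is not needed for the theorem, treats lattice walks.

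\medskip
\noindent{\bf Notation.} We write $F\lesssim G$ if $F\le CG$ for a constant $C$ that depends only on the law of the BRW and on objects that have been declared fixed. We set $\ell_n=\log(n+3)$ and $x^\pm=\max(\pm x,0)$. For a function $f$ on $\R$,
\[
\|f\|=\int(1+|x|)\,|f(x)|\,dx,\qquad \hat f(t)=\int \e^{itx}f(x)\,dx .
\]

\section{Preliminaries}\label{sec-prelim}

The arguments in this section are standard, and are included to make the proof complete.

For $v\in V_n$, let $\xi_v=\tb(c_1n-\eta_{v,n})$, and let $\xi_v(j)$ be the value of $\xi$ at the ancestor of $v$ in $V_j$. Set
\[
\xi_n^*=\min_{v\in V_n}\xi_v,\qquad Y_n=\sum_{v\in V_n}\e^{-\xi_v},\qquad D_n=\sum_{v\in V_n}\xi_v\e^{-\xi_v}=\tb Z_n .
\]
Thus $\eta_n^*\le m_n+z$ if and only if $\xi_n^*+\tb z\ge\frac32\log n$.

Let $\zeta$ have the law of one increment of $\xi$. By \eqref{eq-theta}, the formula $\E h(X)=\rho\,\E[\e^{-\zeta}h(\zeta)]$ defines the law of a mean zero random variable $X$. It is nonlattice and has variance $\sigma^2>0$. Since $\phi$ is finite near $\tb$, we can fix $\gamma\in(0,1)$ with $\E\e^{\gamma|X|}<\infty$. Let $S_n$ be a random walk whose steps $X_1,X_2,\dots$ are copies of $X$, started at $x$ under $\P_x$ and at $0$ under $\P$. Because the increments are independent of the tree and $\E|V_n|=\rho^n$, we have the many-to-one formula
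\begin{equation}\label{eq-mto}
\E\sum_{v\in V_n}\e^{-\xi_v}h(\xi_v(0),\dots,\xi_v(n))=\E h(S_0,\dots,S_n),\qquad h\ge0 .
\end{equation}
In particular, $Y_n$ is a nonnegative martingale of mean $1$. Let $\Omega_y$ be the event that $y+\xi_v\ge0$ for all $v$ in all generations. By the maximal inequality,
\begin{equation}\label{eq-Omega}
\P(\Omega_y^c)\le\P\big(\sup_nY_n>\e^y\big)\le\e^{-y}.
\end{equation}

\subsection{Crude random walk inequalities}\label{sub-rw}

We use Harris' inequality: two square integrable, coordinatewise nondecreasing functions of independent real random variables have nonnegative covariance \cite{EPW}. We also use the concentration bound $\sup_y\P(S_n\in[y,y+1])\lesssim n^{-1/2}$, which holds for every random walk with nonconstant steps \cite[Chapter III]{Pe}.

Let $\tau=\min\{k\ge0:S_k<0\}$. The idea for the first bound below comes from \cite{DSW}, and the division into thirds for the second from \cite{ABR}.

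\begin{lemma}\label{lem-rw}
For $n\ge1$ and $x,y\ge0$,
\begin{align}
\P_x(\tau>n)&\lesssim(1+x)\,\ell_n\,n^{-1/2},\label{eq-rw1}\\
\P_x(\tau>n,\ S_n\in[y,y+1])&\lesssim(1+x)(1+y)\,\ell_n^2\,n^{-3/2}.\label{eq-rw2}
\end{align}
\end{lemma}

\begin{proof}
By Harris' inequality and optional stopping,
\[
\E_x[S_n^+]\,\P_x(\tau>n)\le\E_x[S_n;\tau>n]=x-\E_x[S_\tau;\tau\le n]\le x+\E\max_{k\le n}|X_k| .
\]
Jensen's inequality bounds the last expectation by $\gamma^{-1}\log(n\E\e^{\gamma|X|})\lesssim\ell_n$. The central limit theorem gives $\E_xS_n^+\ge\E S_n^+\gtrsim\sqrt n$. This proves \eqref{eq-rw1}, and also its analog for the walk with steps $-X_k$.

For \eqref{eq-rw2}, we may assume $n\ge3$. Let $m=\lfloor n/3\rfloor$. On the event in question, $S_j\ge0$ and $y+1-(S_n-S_{n-j})\ge0$ for all $j\le m$. These two conditions involve the first $m$ and the last $m$ steps respectively, so they are independent, and \eqref{eq-rw1} applies to each. Given those $2m$ steps, the sum of the other $n-2m$ must lie in a prescribed unit interval, which has probability $\lesssim n^{-1/2}$. The product of the three bounds gives \eqref{eq-rw2}.
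\end{proof}

\begin{cor}\label{cor-rw}
For $x\ge0$ and $k\ge0$,
\[
\sum_{n\ge0}\E_x[\e^{-\gamma S_n};\tau>n]\lesssim1+x,\qquad x\le\E_x[S_k;\tau>k]\lesssim1+x .
\]
\end{cor}

\begin{proof}
For the first bound, multiply \eqref{eq-rw2} by $\e^{-\gamma y}$ and sum over the integers $y\ge0$ and $n\ge1$. The second follows from the first, since $s^-\le\gamma^{-1}\e^{-\gamma s}$ and hence
\[
0\le \E_x[S_{n+1};\tau>n+1]-\E_x[S_n;\tau>n]=\E_x[S_{n+1}^-;\tau>n]\lesssim\E_x[\e^{-\gamma S_n};\tau>n].\qedhere
\]
\end{proof}

\subsection{A preliminary bound on the right tail}

For $x\in\R$, define
\[
u_n(x)=\P(x+\xi_n^*<0)=\P(\eta_n^*>c_1n+x/\tb),\qquad f_n(x)=\e^xu_n(x).
\]
The function $u_n$ is nonincreasing. Clearly $f_n(x)\le\e^x$, and $u_n(x)\le\e^{-x^+}$ by \eqref{eq-Omega}.

\begin{lemma}\label{lem-crude}
For $n\ge1$ and $x\in\R$, we have $f_n(x)\lesssim(1+x^+)\,\ell_n^4\,n^{-3/2}$.
\end{lemma}

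\begin{proof}
Let $b=\lceil2\ell_n\rceil$, so that $\e^{-b}\le n^{-2}$. For $x<-b$, use $f_n(x)\le\e^x$. Let $x\ge-b$. If $x+\xi_n^*<0$, then either $\Omega_{x+b}$ fails, or some $v\in V_n$ satisfies $x+\xi_v<0$ and $x+b+\xi_v(j)\ge0$ for all $j\le n$. By \eqref{eq-Omega}, a union bound and \eqref{eq-mto},
\[
f_n(x)\le\e^{-b}+\E_{x+b}[\e^{S_n-b};\ \tau>n,\ S_n<b].
\]
By \eqref{eq-rw2}, the last term is
\[
\lesssim(1+x+b)\,\ell_n^2n^{-3/2}\sum_{y=0}^{b-1}(1+y)\e^{y-b}\lesssim(1+x^+)\,\ell_n^4n^{-3/2}.\qedhere
\]
\end{proof}

\subsection{The derivative martingale}

The next proof uses a truncation in the manner of Biggins and Kyprianou \cite{BK}.

\begin{lemma}\label{lem-mart}
As $k\to\infty$, $k^{1/3}Y_k\to0$ in probability. Almost surely, $\xi_k^*\to\infty$ and $D_k$ has a limit $D\in(0,\infty)$. For every $k$,
\begin{equation}\label{eq-D}
D=\sum_{v\in V_k}\e^{-\xi_v}D^{(v)},
\end{equation}
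where, given $\F_k$, the $D^{(v)}$ are independent copies of $D$.
\end{lemma}

\begin{proof}
For $y\ge0$, \eqref{eq-mto} gives $\E[Y_k;\Omega_y]\le\P_y(\tau>k)$. The first claim thus follows from \eqref{eq-rw1} and \eqref{eq-Omega}. As a nonnegative martingale, $Y_k$ then tends to $0$ almost surely, which forces $\xi_k^*\to\infty$.

Fix $y\ge0$, and call $v\in V_k$ \emph{good} if $y+\xi_v(j)\ge0$ for all $j\le k$. Set
\[
D_k^y=\sum_{v\in V_k}(y+\xi_v)\e^{-\xi_v}\one_{\{v\text{ good}\}},\qquad H_v=(1+y+\xi_v)\e^{-\xi_v}\one_{\{v\text{ good}\}} .
\]
Given $\F_j$, with $j\le k$, the descendants of a good $v\in V_j$ contribute on average $\e^{-\xi_v}\E_{y+\xi_v}[S_{k-j};\tau>k-j]$ to $D_k^y$. By Corollary \ref{cor-rw}, this is at least $(y+\xi_v)\e^{-\xi_v}$, so $D_k^y$ is a submartingale. By the same corollary, it is $\lesssim H_v$. Sorting pairs of distinct individuals by the first generation in which their ancestors differ, we obtain
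\[
\E[(D_k^y)^2]\lesssim\E\sum_{v\in V_k}H_v^2+\sum_{j=1}^k\E\sum_{\substack{v\ne v'\in V_j\\ \text{siblings}}}H_vH_{v'} .
\]
Given $\F_{j-1}$, the variables $H_v$ of the children of one parent are i.i.d.\ and independent of their number. The $j$th term is therefore at most $(K/\rho)\,\E\sum_{v\in V_j}H_v^2$. By \eqref{eq-mto} and Corollary \ref{cor-rw},
\[
\sup_k\E[(D_k^y)^2]\lesssim\sum_{j\ge0}\E\sum_{v\in V_j}H_v^2=\e^y\sum_{j\ge0}\E_y[(1+S_j)^2\e^{-S_j};\tau>j]<\infty .
\]
Hence $D_k^y$ converges almost surely and in $L^1$, and its limit has mean at least $y$.

On $\Omega_y$ we have $D_k^y=D_k+yY_k$. Letting $y\to\infty$ shows that $D_k$ has a finite limit $D$ almost surely. Applying this and $Y_k\to0$ to each subtree gives \eqref{eq-D}. Once $\xi_k^*\ge0$, we have $D_k+Y_k\ge D_k^1$. Consequently $D\ge0$ and $\kappa:=\P(D=0)<1$. By \eqref{eq-D} with $k=1$, $\kappa=\sum_{i\ge1}p_i\kappa^i$. Since $p_1<1$, this forces $\kappa=0$.
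\end{proof}

\section{The right tail of the maximum}\label{sec-tail}

Set
\[
G_n(x)=x^+\e^{-x^2/(2\sigma^2n)},\qquad N_n(x)=x^++\ell_n^8 .
\]
Both functions are $1$-Lipschitz, and $G_n\le N_n$. We write $o(N_n)$ for any functions whose ratio to $N_n$ tends to $0$ uniformly on $\R$ as $n\to\infty$. This section is devoted to the following estimate.

\begin{prop}\label{prop-tail}
There is a constant $\alpha>0$ such that $n^{3/2}f_n=\alpha G_n+o(N_n)$.
\end{prop}

This is an analog of the diffusive scale estimate in \cite{NRR}. For $x=O(\sqrt n)$, sharper asymptotics with the same constant are obtained in \cite{CL} by the method of \cite{BDZ}. We construct $\alpha$ in Subsection \ref{sub-source} and prove the proposition in Subsection \ref{sub-fourier}.

\subsection{The nonlinearity as a source}\label{sub-source}

Let $Qf(x)=\E f(x+X)$. Define $q_0(x)=f_0(x)=\e^x\one_{\{x<0\}}$, and $q_n=f_n-Qf_{n-1}$ for $n\ge1$. Then
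\begin{equation}\label{eq-duhamel}
f_n=\sum_{j=0}^nQ^{n-j}q_j .
\end{equation}

\begin{lemma}\label{lem-source}
For $n\ge1$, we have $\|q_n\|\lesssim\ell_n^6n^{-3/2}$. Moreover,
\begin{equation}\label{eq-moments}
\sum_{j\ge0}\int q_j(x)\,dx=0,\qquad a:=\sum_{j\ge0}\int xq_j(x)\,dx\in(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Conditioning on the first generation gives
\[
u_n(x)=\sum_{i\ge1}p_i\big(1-(1-s)^i\big),\qquad\text{where}\quad s=\E u_{n-1}(x+\zeta)=\rho^{-1}\e^{-x}Qf_{n-1}(x).
\]
It follows that $s\le u_n(x)$ and $0\le\rho s-u_n(x)\le Ks^2$. Multiplying by $\e^x$, we get
\begin{equation}\label{eq-quad}
0\le-q_n\le Ku_nf_n,\qquad n\ge1.
\end{equation}
We bound $u_nf_n$ by $\e^x$ for $x<-2\ell_n$, and use $u_n\le\e^{-x^+}$ and Lemma \ref{lem-crude} elsewhere. This yields
\[
\|q_n\|\lesssim\int_{-\infty}^{-2\ell_n}(1+|x|)\e^x\,dx+\ell_n^4n^{-3/2}\int_{-2\ell_n}^\infty(1+|x|)(1+x^+)\e^{-x^+}dx\lesssim\ell_n^6n^{-3/2}.
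\]

In particular, both series in \eqref{eq-moments} converge absolutely. Since $\E X=0$, the operator $Q$ preserves $\int f$ and $\int xf$. By \eqref{eq-duhamel}, the partial sums of the two series are therefore $\int f_n$ and $\int xf_n$. Lemma \ref{lem-crude} shows that $f_n\to0$ pointwise. As $f_n\le\e^x$, dominated convergence gives
\[
\int_{-\infty}^R(1+|x|)f_n(x)\,dx\to0\qquad\text{for every }R .
\]
Hence $J_n:=\int x^+f_n\to a$, and $\limsup_n\int f_n\le a/R$ for every $R>0$. So the first series has sum $0$.

It remains to show that $a>0$. By Jensen's inequality, \eqref{eq-quad} and the monotonicity of $u_n$,
\[
J_{n-1}\le\int\E[(x-X)^+]\,f_{n-1}(x)\,dx=\int x^+Qf_{n-1}(x)\,dx\le(1+Ku_n(0))\,J_n .
\]
Lemma \ref{lem-crude} gives $\sum_nu_n(0)<\infty$. Also $J_1>0$, because $X$, and hence $\zeta$, is negative with positive probability. Thus $a\ge J_1\prod_{n\ge2}(1+Ku_n(0))^{-1}>0$.
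\end{proof}

We define
\[
\alpha=\sqrt{2/\pi}\,\sigma^{-3}a .
\]

\subsection{Asymptotics for $f_n$}\label{sub-fourier}

Let $\chi(t)=\E\e^{-itX}$, so that $\widehat{Qf}=\chi\hat f$. With $\mu=\E X^3/6$,
\begin{equation}\label{eq-chi}
\log\chi(t)=-\tfrac12\sigma^2t^2+i\mu t^3+O(t^4)\qquad\text{as }t\to0 .
\end{equation}
As in Stone's proof of the local limit theorem \cite{St}, we first smooth with a kernel whose Fourier transform has compact support. Since $X$ is nonlattice, every $T$ is admissible in the next lemma.

\begin{lemma}\label{lem-smooth}
Fix $T>0$ such that $|\chi(t)|<1$ for $0<|t|\le T$, and fix a real Schwartz function $g$ with $\hat g$ supported in $[-T,T]$. Then
\[
n^{3/2}\,g*f_n=\alpha\,\hat g(0)\,G_n+o(N_n).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-crude}, $n^{3/2}|g*f_n(x)|\lesssim\ell_n^4$ for all $x\le0$. So it suffices to prove the claim for $x>0$, with $g*f_n(x)-g*f_n(-x)$ in place of $g*f_n(x)$.

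Let $r_j=g*q_j$. Then $\|r_j\|\le\|g\|\,\|q_j\|$, and \eqref{eq-moments} implies
\begin{equation}\label{eq-rmoments}
\sum_{j\ge0}\int r_j(y)\,dy=0,\qquad\sum_{j\ge0}\int yr_j(y)\,dy=a\,\hat g(0).
\end{equation}
By \eqref{eq-duhamel} and Fourier inversion,
\begin{equation}\label{eq-odd}
g*f_n(x)-g*f_n(-x)=\frac1\pi\sum_{j=0}^n\int_{-T}^T\sin(tx)\,\Im\big(\chi(t)^{n-j}\hat r_j(t)\big)\,dt .
\end{equation}
By \eqref{eq-chi} and the choice of $T$, there is $c>0$ with $|\chi(t)|\le\e^{-2ct^2}$ on $[-T,T]$. We also have
\[
|\hat r_j|\le\|r_j\|,\qquad|\Im\hat r_j(t)|\le|t|\,\|r_j\|,\qquad|\Im\chi(t)|=|\E(\sin tX-tX)|\lesssim|t|^3,
\]
and $|\Im(\chi^m)|\le m|\chi|^{m-1}|\Im\chi|$ for $m\ge1$. Since $\hat r_j$ vanishes outside $[-T,T]$, it follows that, for all $t\in\R$ and $m\ge0$,
\begin{equation}\label{eq-dom}
\big|\Im\big(\chi(t)^m\hat r_j(t)\big)\big|\lesssim\|q_j\|\,|t|\,(1+mt^2)\,\e^{-2cmt^2}\lesssim\|q_j\|\,|t|\,\e^{-cmt^2}.
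\end{equation}

The integral of $|t|\e^{-cmt^2}$ over $[-T,T]$ is $\lesssim1/(m+1)$. By Lemma \ref{lem-source}, the terms of \eqref{eq-odd} with $j>n/2$ thus have total absolute value
\[
\lesssim\ell_n^6n^{-3/2}\sum_{m=0}^n\frac1{m+1}\lesssim\ell_n^7n^{-3/2}=n^{-3/2}o(N_n).
\]

After the substitution $t=s/\sqrt n$, the terms with $j\le n/2$ add up to
\begin{equation}\label{eq-early}
\frac1{\pi n}\int_\R\sin\Big(\frac{sx}{\sqrt n}\Big)B_n(s)\,ds,\qquad
B_n(s)=\sum_{j\le n/2}\sqrt n\,\Im\big(\chi^{n-j}\hat r_j\big)\Big(\frac s{\sqrt n}\Big).
\end{equation}
For fixed $j$ and $s$, \eqref{eq-chi} and the differentiability of $\hat r_j$ give
\[
\chi\Big(\frac s{\sqrt n}\Big)^{n-j}=\e^{-\sigma^2s^2/2}\Big(1+\frac{i\mu s^3}{\sqrt n}\Big)+o(n^{-1/2}),\qquad
\hat r_j\Big(\frac s{\sqrt n}\Big)=\int r_j+\frac{is}{\sqrt n}\int yr_j+o(n^{-1/2}).
\]
So the $j$th term of $B_n(s)$ tends to $\e^{-\sigma^2s^2/2}\big(s\int yr_j+\mu s^3\int r_j\big)$. By \eqref{eq-dom}, its absolute value is $\lesssim\|q_j\|\,|s|\,\e^{-cs^2/2}$. Dominated convergence in $(j,s)$ and \eqref{eq-rmoments} now show that
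\[
\int|s|\,|B_n(s)-B(s)|\,ds\to0,\qquad\text{where}\quad B(s)=a\,\hat g(0)\,s\,\e^{-\sigma^2s^2/2}.
\]
Because $|\sin(sx/\sqrt n)|\le|s|x/\sqrt n$, replacing $B_n$ by $B$ changes the integral expression in \eqref{eq-early} by $o(1)\,xn^{-3/2}$, uniformly in $x>0$. What remains is a Gaussian integral:
\[
\frac1{\pi n}\int_\R\sin\Big(\frac{sx}{\sqrt n}\Big)B(s)\,ds
=\frac{a\,\hat g(0)}{\pi n}\,\frac{\sqrt{2\pi}}{\sigma^3}\,\frac x{\sqrt n}\,\e^{-x^2/(2\sigma^2n)}
=\alpha\,\hat g(0)\,n^{-3/2}G_n(x).\qedhere
\]
\end{proof}

The monotonicity of $u_n$ allows us to remove the smoothing.

\begin{proof}[Proof of Proposition \ref{prop-tail}]
Fix $\delta\in(0,1/2)$. Choose a Schwartz probability density $g$ with $\hat g$ compactly supported and
\[
\int_{|y|>\delta}(2+|y|)\,g(y)\,dy\le\delta .
\]
(Square a nonzero real function whose Fourier transform is in $C_c^\infty$, then normalize and rescale.) Write $F_n=n^{3/2}f_n$. Since $G_n$ and $N_n$ are $1$-Lipschitz and $\inf N_n\to\infty$, Lemma \ref{lem-smooth} gives
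\begin{equation}\label{eq-shift}
g*F_n(x\pm\delta)=\alpha G_n(x)+o(N_n(x)).
\end{equation}
Since $\e^{-x}F_n(x)$ is nonincreasing,
\[
F_n(x-\delta-y)\ge\e^{-2\delta}F_n(x),\qquad F_n(x+\delta-y)\le\e^{2\delta}F_n(x)\qquad\text{for }|y|\le\delta .
\]
The first inequality and \eqref{eq-shift} imply
\begin{equation}\label{eq-upper}
(1-\delta)\e^{-2\delta}F_n\le\alpha G_n+o(N_n).
\end{equation}
In particular, $F_n\le6\alpha N_n$ for large $n$, and then $F_n(x+\delta-y)\le6\alpha(2+|y|)N_n(x)$ for all $x$ and $y$. We use this bound for $|y|>\delta$, and the second inequality above for $|y|\le\delta$. By \eqref{eq-shift},
\begin{equation}\label{eq-lower}
\alpha G_n+o(N_n)\le\e^{2\delta}F_n+6\alpha\delta N_n .
\end{equation}
As $G_n\le N_n$ and $\delta$ is arbitrary, \eqref{eq-upper} and \eqref{eq-lower} prove the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

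By Lemma \ref{lem-mart}, $Z_k\to Z=D/\tb\in(0,\infty)$ almost surely. Set $\alpha^*=\tb\alpha$, so that $\alpha^*Z=\alpha D$. Then
\[
\Phi(z)=\E\exp\{-\alpha^*Z\e^{-\tb z}\}
\]
is a continuous distribution function. We use the conditioning argument of Lalley and Sellke \cite{LS} at a time that grows with $n$, as was done for branching Brownian motion in \cite{ABK}.

Fix a bounded sequence $(z_n)$. A constant sequence suffices for Theorem \ref{thm-main}, and the general case is used in Section \ref{sec-lattice}. Let $j=\lfloor n^{1/4}\rfloor$, and for $v\in V_j$ put $y_v=\xi_v+\tb z_n-\frac32\log n$. By the branching property,
\begin{equation}\label{eq-product}
\P(\eta_n^*\le m_n+z_n\mid\F_j)=\prod_{v\in V_j}(1-U_v),\qquad
U_v=u_{n-j}(y_v)=\e^{-\tb z_n}\e^{-\xi_v}n^{3/2}f_{n-j}(y_v).
\end{equation}
Note that $|y_v-\xi_v|\lesssim\ell_n$, that $|G_{n-j}(x)-x^+|\lesssim|x|^3/n$, and that $n/(n-j)\to1$. Proposition \ref{prop-tail} therefore provides deterministic $\varepsilon_n\to0$ such that, for all $v\in V_j$,
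\begin{equation}\label{eq-U}
\big|\e^{\tb z_n}U_v-\alpha\,\xi_v^+\e^{-\xi_v}\big|\lesssim\Big(\varepsilon_n\xi_v^++\ell_n^8+\frac{|\xi_v|^3}n\Big)\e^{-\xi_v}.
\end{equation}

When summed over $v\in V_j$, each of the three terms on the right tends to $0$ in probability. The first sum equals $\varepsilon_nD_j$ as soon as $\xi_j^*\ge0$. The second is $\ell_n^8Y_j$, where $\ell_n^8=o(j^{1/3})$. Both are covered by Lemma \ref{lem-mart}. By \eqref{eq-mto}, the third has mean $\E|S_j|^3/n\le j^3\E|X|^3/n\to0$.

Lemma \ref{lem-mart} also shows that $\sum_{v\in V_j}\xi_v^+\e^{-\xi_v}\to D$ and $\max_{v\in V_j}\xi_v^+\e^{-\xi_v}\to0$. Hence, by \eqref{eq-U},
\[
\sum_{v\in V_j}U_v-\alpha D\e^{-\tb z_n}\to0\qquad\text{and}\qquad\max_{v\in V_j}U_v\to0
\]
in probability. Since $|\prod_v(1-U_v)-\exp\{-\sum_vU_v\}|\le\sum_vU_v^2$, bounded convergence in \eqref{eq-product} gives
\begin{equation}\label{eq-law}
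\P(\eta_n^*\le m_n+z_n)-\Phi(z_n)\to0 .
\end{equation}
So $\eta_n^*-m_n$ converges in law, with limiting distribution function $\Phi$.

Now fix $k$ and $z$, and recall that $m_n-m_{n-k}\to c_1k$. Apply \eqref{eq-law} to each of the finitely many subtrees rooted in $V_k$. Since $\Phi$ is continuous, we obtain, almost surely,
\begin{equation}\label{eq-cond}
\lim_{n\to\infty}\P(\eta_n^*\le m_n+z\mid\F_k)=\prod_{v\in V_k}\Phi(z+\xi_v/\tb)=\E\big[\exp\{-\alpha^*Z\e^{-\tb z}\}\mid\F_k\big],
\end{equation}
where the second equality follows from \eqref{eq-D}. By martingale convergence, the right side tends almost surely to $\exp\{-\alpha^*Z\e^{-\tb z}\}$ as $k\to\infty$. This is \eqref{eq-main}. \qed

\section{The lattice case}\label{sec-lattice}

For a nondegenerate lattice law $w$, we may assume after an affine change of variables that $w$ is carried by $\Z$ and by no coset of a proper subgroup of $\Z$. Let $A_n=\Z-m_n$. The lattice analog of Theorem \ref{thm-main} was formulated in \cite{BDZ}, with an outline of the changes required in the proof. Its unconditional form was proved in \cite{CL}. In the present approach, it comes from a different choice of kernel in Lemma \ref{lem-smooth}.

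\begin{theorem}\label{thm-lattice}
For such a lattice BRW with $K<\infty$ for which \eqref{eq-hyp} holds, $Z_k\to Z\in(0,\infty)$ almost surely, and there is $\alpha^*>0$ such that
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\sup_{z\in A_n}\big|\P(\eta_n^*\le m_n+z\mid\F_k)-\exp\{-\alpha^*Z\e^{-\tb z}\}\big|=0\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
The proofs in Section \ref{sec-prelim} and Subsection \ref{sub-source} apply unchanged. The variable $X$ has span $d=\tb$, so Lemma \ref{lem-smooth} holds for every $T<2\pi/d$.

Let $L_n=d(\Z-c_1n)$. For $y\in L_n$, the function $u_n$ is constant on $[y,y+d)$. Thus
\[
f_n(x)=\sum_{y\in L_n}f_n(y)\beta(x-y),\qquad\beta(x)=\e^x\one_{[0,d)}(x).
\]
The transform $\hat\beta(t)=(\e^{(1+it)d}-1)/(1+it)$ has no real zeros. Take a real Schwartz function $h$ with $h(0)=1$ and $\hat h$ supported in $|t|\le\pi/(2d)$, and let $\psi(x)=h(x)\sin(\pi x/d)/(\pi x/d)$. Then $\psi(0)=1$, $\psi$ vanishes on $d\Z\setminus\{0\}$, $\hat\psi$ is supported in $|t|\le3\pi/(2d)$, and $\hat\psi(0)=d$. The real Schwartz function $g$ defined by $\hat g=\hat\psi/\hat\beta$ satisfies $g*\beta=\psi$, and hence $g*f_n=f_n$ on $L_n$. By Lemma \ref{lem-smooth}, Proposition \ref{prop-tail} holds on $L_n$, with $\alpha$ replaced by $\alpha d/(\e^d-1)$.

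Make this replacement in Section \ref{sec-proof}. If $z_n\in A_n$, then every $y_v$ lies in $L_{n-j}$. So \eqref{eq-law} holds for all bounded sequences $z_n\in A_n$. By monotonicity, and since $\Phi$ is a distribution function, it holds uniformly over $A_n$. As $\Phi$ is uniformly continuous, the difference between $\P(\eta_n^*\le m_n+z\mid\F_k)$ and the product in \eqref{eq-cond} then tends to $0$ as $n\to\infty$, uniformly over $z\in A_n$. These products are distribution functions in $z$. Almost surely, they converge as $k\to\infty$ at every rational $z$ to the continuous distribution function $\exp\{-\alpha^*Z\e^{-\tb z}\}$, and so they converge uniformly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} L.~Addario-Berry and B.~Reed. Ballot theorems for random walks with finite variance. arXiv:0802.2491, 2008.

\bibitem{ABRmin} L.~Addario-Berry and B.~Reed. Minima in branching random walks. \emph{Ann. Probab.} 37:1044--1079, 2009.

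\bibitem{Ai} E.~A\"{i}d\'{e}kon. Convergence in law of the minimum of a branching random walk. \emph{Ann. Probab.} 41:1362--1426, 2013.

\bibitem{ABK} L.-P.~Arguin, A.~Bovier and N.~Kistler. An ergodic theorem for the frontier of branching Brownian motion. arXiv:1201.1701, 2012.

\bibitem{BBD} J.~Berestycki, \'{E}.~Brunet and B.~Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. \emph{EPL} 122:10001, 2018.

\bibitem{BFRZ} C.~Besse, G.~Faye, J.-M.~Roquejoffre and M.~Zhang. The logarithmic Bramson correction for Fisher-KPP equations on the lattice $\Z$. arXiv:2206.04358, 2022.

\bibitem{BK} J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} 36:544--581, 2004.

\bibitem{Br} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44(285), 1983.

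\bibitem{BDZ} M.~Bramson, J.~Ding and O.~Zeitouni. Convergence in law of the maximum of nonlattice branching random walk. \emph{Ann. Inst. Henri Poincar\'{e} Probab. Stat.} 52:1897--1924, 2016. arXiv:1404.3423.

\bibitem{CL} L.~Chataignier and L.~Luo. Upper moderate deviation probabilities for the maximum of a branching random walk. arXiv:2601.08766, 2026.

\bibitem{DSW} D.~Denisov, A.~Sakhanenko and V.~Wachtel. First-passage times for random walks with nonidentically distributed increments. \emph{Ann. Probab.} 46:3313--3350, 2018.

\bibitem{EPW} J.~D.~Esary, F.~Proschan and D.~W.~Walkup. Association of random variables, with applications. \emph{Ann. Math. Statist.} 38:1466--1474, 1967.

\bibitem{Gr} C.~Graham. The Bramson correction for Fisher--KPP equations with nonlocal diffusion. arXiv:2005.04524, 2020.

\bibitem{Hu} Yuanyang Hu. Bramson correction and convergence to the critical wave for Fisher--KPP equations on $\Z^d$. arXiv:2609.10143, 2026.

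\bibitem{LS} S.~P.~Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15:1052--1061, 1987.

\bibitem{Ma} B.~Mallein. Asymptotic of the maximal displacement in a branching random walk. arXiv:1605.08292, 2016.

\bibitem{NRR} J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik. Convergence to a single wave in the Fisher-KPP equation. \emph{Chin. Ann. Math. Ser. B} 38:629--646, 2017. arXiv:1604.02994.

\bibitem{Pe} V.~V.~Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{St} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36:546--551, 1965.

\end{thebibliography}

\end{document}
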